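\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Analysis of the $\eta_c'f_0(980)$ bound state and its relatives\\ with optimal sum-rule inequalities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, the pole-plus-continuum ansatz in the QCD sum rules for the $\eta_c'f_0(980)$, $\eta_c'\sigma$, $\eta_b'''f_0(980)$ and $\eta_b'''\sigma$ bound states is replaced by inequalities that contain no continuum threshold. For two mesons bound by any attractive potential that weakens with distance, we find the smallest correlation function compatible with a given mass and pole residue. The binding energy and the residue are then bounded by the non-factorizable part of the correlation function. Pole dominance requires this part, which is usually omitted, to be at least as large as the whole factorizable part. We replace the published masses by intervals that depend on its size. If the $Y(4660)$ is a $\psi'f_0(980)$ bound state, the non-factorizable correction in the binding channels is at most $100\%$, and the potential respects the heavy quark spin symmetry to $10\%$, then the pseudoscalar partner exists and lies between $4593$ and $4624$ MeV.
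\end{abstract}

\section{Introduction}

The $Y(4660)$ was found by Belle in 2007 in the reaction $e^+e^-\to\pi^+\pi^-\psi'$ \cite{Belle}. It has been assigned to a high vector charmonium level \cite{charmonium} and to a $cs\bar c\bar s$ tetraquark \cite{tetra}, and its status is still debated \cite{exist}.

Dubynskiy and Voloshin proposed that a compact charmonium can be bound inside a light meson by a gluonic van der Waals potential \cite{DV}. Guo, Hanhart and Meissner described the $Y(4660)$ as a $\psi'f_0(980)$ bound state \cite{Guo1}. From the spin symmetry they predicted an $\eta_c'f_0(980)$ partner at $4616^{+5}_{-6}$ MeV \cite{Guo2}. This error does not include symmetry breaking in the interaction, which could remove so shallow a state altogether.

Wang and Zhang studied the partner with the QCD sum rules \cite{SVZ} and obtained $4.68\pm0.29$ GeV \cite{WZ}. They also predicted three related states, and in each case attributed about half or more of the correlation function to the bound-state pole.

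Whether such sum rules detect binding is disputed. Kondo, Morimatsu and Nishikawa drew attention to the two-hadron-reducible terms \cite{KMN}. Lucha, Melikhov and Sazdjian argued that the factorizable diagrams cancel against two-meson states, so that only non-factorizable diagrams, which begin at $\mathcal O(\alpha_s^2)$, describe a tetraquark \cite{LMS}. Wang rejected this argument \cite{Landau}, and recent analyses still treat the separation of pole and continuum as unsettled \cite{recent}. The counting of orders in Ref.~\cite{LMS} does not say how large a pole or a binding energy is compatible with a non-factorizable part of a given size. Tests of sum rules in quantum mechanics have used particular potentials \cite{QM}.

In this article, we answer that question optimally for a whole class of potentials, which contains the square well of Ref.~\cite{DV}. We also bound the effect of spin symmetry breaking on the partner. The main tool is a continuum version of the comparison inequality of Fill and Kahn for monotone Markov chains \cite{FK}. To our knowledge, the extremal property of the square well and the resulting bounds (\ref{I}), (\ref{res}), (\ref{ceil}) and (\ref{spin}) are new. They are theorems about two-meson bound states as defined in Section 2. The non-factorizable correction enters as a parameter and is not calculated from QCD.

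Section 2 sets up the sum rules and states the inequalities, Section 3 applies them, and Section 4 concludes. The proofs are in the appendix.

\section{Sum rules for the $\eta_c'f_0(980)$ and related bound states}

We use the correlation function and currents of Ref.~\cite{WZ},
\begin{eqnarray}
\Pi(p)&=&i\int d^4x\,e^{ip\cdot x}\langle0|T\,J(x)J^\dagger(0)|0\rangle\,,\qquad J=j_Q\,j_S\,,\nonumber\\
j_Q&=&\bar Qi\gamma_5Q\,,\qquad j_S=\bar ss\ \ {\rm or}\ \ (\bar uu+\bar dd)/\sqrt2\,,
\end{eqnarray}
where $Q=c,b$ and the vacuum expectation value of $j_S$ is subtracted. Let $\hat\Pi=\int ds\,\rho(s)e^{-s/M^2}$ be the Borel transform. A bound state $Y$ with residue $\lambda_Y=\langle0|J|Y\rangle$ has the pole contribution
\begin{equation}
P=\lambda_Y^2\,e^{-M_Y^2/M^2}/\hat\Pi\,.
\end{equation}

The factorizable part $\hat\Pi_f$ is the transform of the product, in coordinate space, of the exact two-point functions of $j_Q$ and $j_S$. We write $\hat\Pi=(1+\epsilon)\hat\Pi_f$.

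The operator product expansion of Ref.~\cite{WZ} has $\epsilon=0$. A color-singlet loop with a single gluon leg vanishes, so among the terms kept there only $\langle\bar sg_s\sigma Gs\rangle^2$ has enough fields to connect the two loops. The published four-quark terms of dimensions 6, 8 and 10, Borel transformed with $s_0=\infty$, add up to
\begin{eqnarray}
&&-\frac1{12}\left(\langle\bar ss\rangle-\frac{\langle\bar sg_s\sigma Gs\rangle}{4}\frac{d}{dM^2}\right)^2\hat\Pi_Q\,,\nonumber\\
&&\hat\Pi_Q=\frac3{4\pi^2}\int_0^1d\alpha\,\alpha(1-\alpha)\,(3M^4+2\widetilde m^2M^2)\,e^{-\widetilde m^2/M^2}\,,
\end{eqnarray}
where $\widetilde m^2=m_Q^2/[\alpha(1-\alpha)]$ and $\hat\Pi_Q$ is the free heavy quark loop. The operator $4\,d/dM^2$ represents multiplication by the Euclidean $x^2$, so these terms factorize as well.

On the hadronic side, the spectral representations of the two factors turn $\hat\Pi_f$ into a sum over free two-body channels. Consider a quarkonium of mass $m_1$ and a scalar meson of mass $m_2\le m_1$, and let $g$ be the product of their couplings to $j_Q$ and $j_S$. The two-body phase space gives
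\begin{equation}
\hat\Pi_0=g^2\int_0^\infty\frac{k^2dk}{2\pi^2}\,W(k^2)\,,\qquad
W(z)=\frac12\left(\frac1{\omega_1}+\frac1{\omega_2}\right)e^{-(\omega_1+\omega_2)^2/M^2}\,,
\end{equation}
with $\omega_i=\sqrt{m_i^2+z}$. We describe the interaction as follows.

\begin{itemize}
\item[(A)] In each channel, $k^2$ is replaced by $h=-\nabla^2+U(r)$, as in Ref.~\cite{CPS}, and the current acts at $r=0$. The potential is attractive, $U\le0$. It is bounded and of finite range, with arbitrary depth, range and shape. Transitions between channels are neglected, so that bound states have zero width.
\item[(B)] $U(r)$ is nondecreasing, that is, the attraction weakens with distance.
\end{itemize}
Nonrelativistically $U=2\mu V$, with $\mu$ the reduced mass. For a hadro-quarkonium, $V$ is proportional to minus the chromo-electric energy density of the light meson \cite{DV}, and (B) says that this density falls off from the center.

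The channel then contributes
\begin{equation}
\hat\Pi_U=g^2\langle{\bf r}=0|W(h)|{\bf r}=0\rangle\equiv(1+\delta)\,\hat\Pi_0\,,
\end{equation}
which defines its non-factorizable correction $\delta$. By the Feynman--Kac formula and Eq.~(\ref{laplace}) below, $\delta\ge0$. Hence $\delta\,\hat\Pi_0\le\epsilon\,\hat\Pi_f$.

Let $Y$ be the lowest level of $h$, with eigenvalue $-\gamma^2$, $0<\gamma<m_2$, and normalized wave function $\psi$. With $\bar\omega_i=\sqrt{m_i^2-\gamma^2}$,
\begin{equation}
M_Y=\bar\omega_1+\bar\omega_2\,,\qquad\lambda_Y^2=g^2\,\psi(0)^2\,\frac{M_Y}{2\bar\omega_1\bar\omega_2}\,.\label{ML}
\end{equation}

\paragraph{I. The minimal continuum.}
There is exactly one square well with the same $M_Y$ and $\lambda_Y$. Its depth $U_0=K^2+\gamma^2$ and radius $a$ are fixed by
\begin{equation}
Ka=\frac\pi2+\arctan\frac\gamma K\,,\qquad\psi(0)^2=\frac{\gamma K^2}{2\pi(1+\gamma a)}\,.\label{well}
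\end{equation}
Under (A) and (B), this well minimizes $\hat\Pi_U$ for every Borel parameter:
\begin{equation}
\hat\Pi_U\ \ge\ \lambda_Y^2e^{-M_Y^2/M^2}+g^2\int_0^\infty\frac{k^2dk}{2\pi^2}\,\frac{W(k^2)}{1-(U_0/q^2)\sin^2qa}+\cdots\,.\label{I}
\end{equation}
Here $q^2=k^2+U_0$, and the dots are the positive contributions of the excited levels of the well, if there are any. The well itself gives equality, so no stronger bound in terms of $M_Y$ and $\lambda_Y$ exists.

The denominator in Eq.~(\ref{I}) is at most one. The continuum alone therefore exhausts the factorizable part, and
\begin{equation}
\lambda_Y^2e^{-M_Y^2/M^2}\le\delta\,\hat\Pi_0\,,\qquad P\le\frac{\epsilon}{1+\epsilon}\,.\label{pole}
\end{equation}
This consequence can also be derived from the classical identity that expresses $\psi(0)^2$ through the mean force \cite{QR}.

\paragraph{II. The mass and the pole residue.}
Under (A) and (B),
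\begin{eqnarray}
\gamma^2&\le&\frac{\ln(1+\delta)}{\bar t}\,,\label{mass}\\
\lambda_Y^2&\le&\delta\,g^2\,\frac{\gamma}{4\pi\bar t}\,\frac{M_Y}{\bar\omega_1\bar\omega_2}\,.\label{res}
\end{eqnarray}
The quantity $\bar t$ is purely kinematical. With $s_\pm=(m_1\pm m_2)^2$,
\begin{equation}
\bar t=\frac{\int_0^\infty W\,dk}{2\int_0^\infty k^2\,W\,dk}\ \ge\ \frac{8s_+^2}{M^2\,(8m_1m_2s_++3s_-M^2)}\,.\label{tbar}
\end{equation}
The constants in Eqs.~(\ref{mass}) and (\ref{res}) cannot be improved as $\delta\to0$. Equation~(\ref{res}) shows that a very shallow pole carries only a fraction $\mathcal O(\gamma)$ even of the non-factorizable part.

Condition (B) is needed for Eq.~(\ref{mass}). A shallow well placed on an ever more distant spherical shell keeps a finite binding energy while $\delta\to0$.

\paragraph{III. A ceiling on the pole contribution.}
Under (A) alone, and for any $\delta$,
\begin{equation}
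\frac1P\ \ge\ 1+\frac1{\pi\gamma}\int_0^\infty\frac{k^2dk}{k^2+\gamma^2}\,\frac{W(k^2)}{W(-\gamma^2)}\ \ge\ F(\gamma\sqrt{t_*})\,,\label{ceil}
\end{equation}
where
\begin{eqnarray}
F(\zeta)&=&\frac{1+{\rm erf}\,\zeta}2+\frac{e^{-\zeta^2}}{2\sqrt\pi\,\zeta}\,,\nonumber\\
t_*&=&\frac{M_Y^2}{\bar\omega_1\bar\omega_2M^2}+\frac12\left(\frac1{\bar\omega_1^2}-\frac1{\bar\omega_1\bar\omega_2}+\frac1{\bar\omega_2^2}\right).
\end{eqnarray}
For a single channel, the first inequality becomes an equality in the zero-range limit. The bound does not depend on $g$.

\paragraph{IV. The spin partner.}
Let the potentials $U_\psi$ and $U_\eta$ of the $\psi'f_0$ and $\eta_c'f_0$ channels satisfy (A) and (B). Suppose that
\begin{equation}
e^{-\xi}\,|U_\psi(r)|\le|U_\eta(r)|\le e^{\xi}\,|U_\psi(r)|\quad\mbox{for all }r\,,
\end{equation}
and that both corrections, evaluated with the $\eta_c'f_0$ weight $W$, are at most $\delta$. Put $\Lambda=\frac\pi4\sqrt{\delta/\bar t}$. If $U_\psi$ binds and $\xi<\ln(1+\gamma_\psi/\Lambda)$, then $U_\eta$ binds too, and
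\begin{equation}
e^{-\xi}(\gamma_\psi+\Lambda)\ \le\ \gamma_\eta+\Lambda\ \le\ e^{\xi}(\gamma_\psi+\Lambda)\,.\label{spin}
\end{equation}

\section{Numerical results and discussions}

We take $m_{\eta_c}=2.984$, $m_{\eta_c'}=3.638$, $m_{\psi'}=3.686$ and $m_{\eta_b}=9.399$ GeV \cite{PDG}, and $m_{f_0}=0.986$ GeV as in Ref.~\cite{Guo2}. Following Ref.~\cite{WZ}, we use the $\Upsilon(4S)$ mass, $10.579$ GeV, for the $\eta_b'''$. We set $m_\sigma=0.5$ GeV. The $\sigma$ is so broad that the entries involving it are only indicative.

The Borel parameters are $M^2=3.1\,{\rm GeV}^2$ for charm and $8.2\,{\rm GeV}^2$ for bottom, the upper ends of the windows of Ref.~\cite{WZ}. All numbers below follow by substitution in the closed formulas.

For $\epsilon=0$, Eqs.~(\ref{pole}) and (\ref{mass}) leave neither a residue nor a binding energy. The expansion used in Ref.~\cite{WZ} therefore gives no evidence for these two-meson bound states. This supports the conclusion of Ref.~\cite{LMS} without the Landau-equation analysis criticized in Ref.~\cite{Landau}.

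Table 1 gives the masses allowed by Eqs.~(\ref{ML}) and (\ref{mass}) for two choices of $\delta$. For orientation, the rough estimate $1+\delta\approx e^{U_0\bar t}$ associates $\delta=0.3$ and $\delta=1$ with barely binding $\eta_c'f_0$ square wells of radii $0.8$ fm and $0.5$ fm. The two $\sigma$ masses of Ref.~\cite{WZ} lie above their thresholds for any $m_\sigma\le0.55$ GeV, even when their errors are included.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
state & $\bar t$ (GeV$^{-2}$) & $M_Y$, Ref.~\cite{WZ} & $M_Y$, $\delta\le0.3$ & $M_Y$, $\delta\le1$\\ \hline
$\eta_c'f_0$ & $\ge1.73$ & $4.68\pm0.29$ & $4.52-4.624$ & $4.33-4.624$\\ \hline
$\eta_c'\sigma$ & $\ge2.22$ & $4.56\pm0.21$ & $3.98-4.138$ & $<4.138$\\ \hline
$\eta_b'''f_0$ & $\ge1.29$ & $11.42\pm0.21$ & $11.44-11.565$ & $11.21-11.565$\\ \hline
$\eta_b'''\sigma$ & $\ge1.91$ & $11.36\pm0.18$ & $10.90-11.079$ & $<11.079$\\ \hline\hline
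\end{tabular}
\end{center}
\caption{The allowed masses (GeV) of the bound states, if they exist. The upper ends are the thresholds.}
\end{table}

We next examine pole dominance. By Eq.~(\ref{pole}), $P\ge1/2$ requires $\epsilon\ge1$. A stronger restriction holds for an excited quarkonium $n$, because the current also creates the ground state together with the same light meson.

At fixed $k$, the prefactor of $W$ decreases with $m_1$, and
$\partial(\omega_1+\omega_2)^2/\partial m_1=2m_1+2m_1\omega_2/\omega_1\ge2(m_1+m_2)$.
The quarkonium coupling is $f_nm_{(n)}^2/(2m_Q)$, where $f_n$ is the decay constant and $m_{(n)}$ the mass. Therefore
\begin{equation}
w\equiv\frac{\hat\Pi_0^{(n)}}{\hat\Pi_0^{(1)}}\le\frac{f_n^2\,m_{(n)}^4}{f_1^2\,m_{(1)}^4}\,e^{-(s_+^{(n)}-s_+^{(1)})/M^2}\,,\qquad P\le\frac{w\delta}{1+w+w\delta}\,.
\end{equation}
The second inequality uses Eq.~(\ref{pole}) and $\hat\Pi\ge\hat\Pi_0^{(1)}+(1+\delta)\hat\Pi_0^{(n)}$. The coupling of the light meson cancels.

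We assume only $f_n\le f_1$. This is conservative, since the leptonic widths of the vector partners give $f_n^2/f_1^2\approx0.5$ for the $\psi'$ and $0.23$ for the $\Upsilon(4S)$ \cite{PDG}. Table 2 shows that the published pole contributions would need corrections above $300\%$ in the charm channels and above $1400\%$ in the bottom channels.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
state & $w$ & $P$ for $\delta\le1$ & $P$, Ref.~\cite{WZ} & $\delta$ needed\\ \hline
$\eta_c'f_0$ & $\le0.361$ & $\le21\%$ & $(48-72)\%$ & $>3.4$\\ \hline
$\eta_c'\sigma$ & $\le0.443$ & $\le24\%$ & $(49-72)\%$ & $>3.1$\\ \hline
$\eta_b'''f_0$ & $\le0.069$ & $\le6.1\%$ & $(50-66)\%$ & $>15$\\ \hline
$\eta_b'''\sigma$ & $\le0.079$ & $\le6.9\%$ & $(51-66)\%$ & $>14$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The pole contributions. The last column is the correction needed to reach the lowest value quoted in Ref.~\cite{WZ}.}
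\end{table}

For a state at $4616$ MeV, no value of $\delta$ suffices. Here $\gamma=0.111$ GeV and $t_*=2.35\,{\rm GeV}^{-2}$, so Eq.~(\ref{ceil}) gives $P<46\%$ for every attractive potential. Equation~(\ref{res}) limits its residue to $\lambda_Y\le0.082\,{\rm GeV}\times g\sqrt\delta$.

The ceiling is more severe for shallower molecules. For two spinless mesons of mass $1.9$ GeV bound by $0.4$ MeV, it gives $P<14\%$ for all $M^2\ge2\,{\rm GeV}^2$.

Finally, we determine the partner from the $Y(4660)$. The bound-state fit gives $M_{Y(4660)}=4665^{+3}_{-5}$ MeV \cite{Guo1,Guo2}. At fixed $m_{f_0}$ this means $\gamma_\psi=0.106$ GeV, with a range of about $0.082-0.138$ GeV. For $\delta\le1$ we have $\Lambda\le0.60$ GeV. The partner then exists whenever $\xi\le0.16$ for the central input, and whenever $\xi\le0.12$ over the whole range. The power counting of Ref.~\cite{Guo2} suggests $\xi\sim\Lambda_{\rm QCD}^2/m_c^2\approx0.05$.

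Table 3 gives the masses that follow from Eq.~(\ref{spin}). At $\xi=0$ we recover the prediction of Ref.~\cite{Guo2}. Our intervals are wider because they include the symmetry breaking left out there, for every shape of the potential. Other determinations of the $Y(4660)$ mass differ by more than the error of this fit \cite{PDG}, and Eq.~(\ref{spin}) applies equally to them.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline\hline
spin symmetry breaking & central input & including the input error\\ \hline
$\xi\le0.05$ & $4610-4621$ & $4603-4623$\\ \hline
$\xi\le0.10$ & $4602-4623$ & $4593-4624$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The mass (MeV) of the $\eta_c'f_0(980)$ partner for $\delta\le1$.}
\end{table}

No such argument is available for the bottom states, since no flavor symmetry relates hadro-charmonium to hadro-bottomonium \cite{Cleven}. The charm partner can be sought in $B\to K\eta_c'\pi\pi$ \cite{Guo2}.

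\section{Conclusion}

In this article, we have derived the optimal lower bound on the correlation function of two bound mesons in terms of the mass and the pole residue. The mass, the residue and the pole contribution obey explicit inequalities with no continuum threshold. These inequalities show that the factorizable sum rules do not establish the four states of Ref.~\cite{WZ}, and they give the non-factorizable correction that each mass would require. For $\delta\le1$ and $\xi\le0.1$, a $\psi'f_0(980)$ bound state at $4665^{+3}_{-5}$ MeV implies a partner at $4593-4624$ MeV, to be compared with the earlier sum-rule value $4.68\pm0.29$ GeV.

The results assume local potentials and zero widths, and they do not apply to compact tetraquarks. We have not proved from QCD that any of these states exists. A calculation of $\delta$ would turn Table 1 into a prediction with no adjustable parameter.

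\section*{Appendix}

\paragraph{1. Reduction to the heat kernel.}
On $z>-m_2^2$ the functions $1/\omega_i$ are completely monotone. The function $s(z)=(\omega_1+\omega_2)^2$ satisfies $s'>0$ and $-s''=(m_1^2-m_2^2)^2/(2\omega_1^3\omega_2^3)$, so $s'$ is completely monotone. Hence $e^{-s/M^2}$ and $W$ are completely monotone. By Bernstein's theorem,
\begin{equation}
W(z)=\int_0^\infty e^{-zt}\,d\sigma(t)\,,\qquad d\sigma\ge0\,.\label{laplace}
\end{equation}
In particular, $W$ is log-convex.

Define $G(t)=\langle{\bf r}=0|e^{-th}|{\bf r}=0\rangle$ and $R(t)=(4\pi t)^{3/2}G(t)$, and let $d\nu\propto t^{-3/2}d\sigma$ be normalized to one. Gaussian integration gives
\begin{equation}
\hat\Pi_U=g^2\int G\,d\sigma\,,\qquad1+\delta=\int R\,d\nu\,,\qquad\bar t=\int t\,d\nu\,.\label{avg}
\end{equation}
It therefore suffices to bound $G(t)$.

To prove the estimate (\ref{tbar}), put $x=s-s_+$ and $d=4m_1m_2$. Then $1/(2\bar t)$ is the mean of $k^2$ with the weight $W\,dk\propto e^{-x/M^2}dx/\sqrt{x(x+d)}$, and
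\[
4k^2=\frac{x(x+d)}{x+s_+}\le\frac{d}{s_+}\,x+\frac{s_-}{s_+^2}\,x^2\,.
\]
Dropping the decreasing factor $(x+d)^{-1/2}$ from the weight raises the means of $x$ and $x^2$ to $M^2/2$ and $3M^4/4$. This gives Eq.~(\ref{tbar}).

\paragraph{2. The comparison lemma.}
Let $u(r)>0$ be a reduced ground-state wave function, not necessarily normalized. We use the coordinate $p=\int_0^ru^2dr$, which runs over $0<p<\ell$. The substitution $v=uf$ maps the S-wave operator $h+\gamma^2$ unitarily to
\[
A=-\partial_p\,u^4\,\partial_p\quad\mbox{on }L^2(0,\ell)\,.
\]
Let $\chi$ be the indicator function of $[0,b]$. Continuity of the heat kernel gives
\begin{equation}
H(t)\equiv\lim_{b\to0}\frac{\langle\chi,e^{-tA}\chi\rangle}{b^2}=\frac{4\pi\,e^{-\gamma^2t}\,G(t)}{u'(0)^2}\,.\label{H}
\end{equation}
We also admit the zero-range problem, with $u\propto e^{-\gamma r}$ and $v'(0)=-\gamma v(0)$. For it, $H$ is defined by the same limit.

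\medskip\noindent{\bf Lemma.} {\it If $\ell_1\le\ell_2$ and $u_1\le u_2$ at equal values of $p$, then $H_1(t)\ge H_2(t)$ for all $t>0$.}

\medskip\noindent{\it Proof.} We adapt the argument of Ref.~\cite{FK}. Each $e^{-tA_i}$ is the transition semigroup of a one-dimensional diffusion. Two copies started at ordered points can be run independently until they meet and together afterwards, so they remain ordered. Hence
\[
f_1=e^{-t'A_1}\chi\,,\qquad f_2=e^{-(t-t')A_2}\chi
\]
are nonincreasing in $p$, with values in $[0,1]$.

For $0<t'<t$, the flux $u_i^4\partial_pf_i=u_i\partial_rv_i-v_i\partial_ru_i$ is bounded and vanishes at $p=0$ and $p=\ell_i$, because $v_i$ lies in the domain of the Hamiltonian. Integration by parts gives
\[
\frac d{dt'}\int_0^{\ell_1}f_1f_2\,dp=\int_0^{\ell_1}(u_2^4-u_1^4)\,\partial_pf_1\,\partial_pf_2\,dp-\Big[f_1u_2^4\,\partial_pf_2\Big]_{p=\ell_1}\ge0\,.
\]
Comparing $t'=t$ with $t'=0$ and letting $b\to0$ proves the lemma. $\Box$

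\medskip
From now on $u=\sqrt{4\pi}\,r\psi$ is normalized, and primes on $u$ denote $r$-derivatives. We write $c=u'(0)$ and
\[
\kappa^2=\frac{c^2}{2\gamma}=\frac{2\pi\,\psi(0)^2}{\gamma}\,.
\]

\paragraph{3. Proof of Eq.~(\ref{ceil}).}
The function $e^{-\gamma r}(u'+\gamma u)$ has derivative $e^{-\gamma r}Uu\le0$ and vanishes at infinity. Therefore
\begin{equation}
u'\ge-\gamma u\,,\qquad u^2=-2\int_r^\infty uu'\,dr\le2\gamma(1-p)\,.\label{tail}
\end{equation}
The zero-range problem has $u^2=2\gamma(1-p)$ exactly, so the lemma applies. Its continuum eigenfunctions have $v_k(0)^2=(2/\pi)\,k^2/(k^2+\gamma^2)$. We obtain
\begin{equation}
\frac{e^{-\gamma^2t}G(t)}{\psi(0)^2}\ge1+\frac1{\pi\gamma}\int_0^\infty\frac{k^2\,e^{-(k^2+\gamma^2)t}}{k^2+\gamma^2}\,dk=F(\gamma\sqrt t)\,.\label{zr}
\end{equation}
Multiply by $e^{\gamma^2t}$, integrate with $d\sigma$, and use $\hat\Pi\ge\hat\Pi_U$. This gives the first inequality in Eq.~(\ref{ceil}).

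The second follows from log-convexity. Since $t_*=-W'(-\gamma^2)/W(-\gamma^2)$, we have $W(k^2)\ge W(-\gamma^2)\,e^{-(k^2+\gamma^2)t_*}$.

\paragraph{4. Proof of Eq.~(\ref{I}).}
At fixed $\gamma$, the radius $a$ in Eq.~(\ref{well}) decreases with $K$, and $\psi(0)^2$ increases from $0$ to $\infty$. The comparison well therefore exists and is unique. We mark its quantities by $\Box$ and let $p_a$ be the value of $p$ at its edge.

Regard $X=u^3$ as a function of $p$. The Schr\"odinger equation becomes
\begin{equation}
\partial_pX=3u'\,,\qquad\partial_p^2X=3\,(U+\gamma^2)\,X^{-1/3}\,.\label{X}
\end{equation}
We show that $D=X-X_\Box\le0$, considering three intervals.

On $[p_a,1]$ we have $u_\Box^2=2\gamma(1-p)$, so $D\le0$ by Eq.~(\ref{tail}).

By (B), there is a point $p_*\in[0,p_a]$ such that $U\le-U_0$ on $(0,p_*)$ and $U\ge-U_0$ on $(p_*,p_a)$. The two problems have the same $c$, so $D=\partial_pD=0$ at $p=0$. Also $X_\Box\ge{\rm const}\cdot p$ on $[0,p_a]$. With $D_+=\max(D,0)$, on $(0,p_*)$ we have
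\[
\partial_p^2D\le3K^2\big(X_\Box^{-1/3}-X^{-1/3}\big)\le C\,p^{-4/3}D_+\,.
\]
Integrating twice,
\[
\frac{D_+(p)}p\le C\int_0^p\tilde p^{-1/3}\,\frac{D_+(\tilde p)}{\tilde p}\,d\tilde p\,.
\]
Gronwall's inequality gives $D\le0$ on $[0,p_*]$.

On $(p_*,p_a)$ we have $\partial_p^2D\ge3K^2(X_\Box^{-1/3}-X^{-1/3})$. Thus $D$ is convex wherever it is positive. Since $D\le0$ at both ends, it is nowhere positive.

The lemma and Eq.~(\ref{H}) now give $G\ge G_\Box$. The continuum of the well has the density
\[
\frac{k^2}{2\pi^2}\left[\cos^2qa+\frac{k^2}{q^2}\sin^2qa\right]^{-1}
\]
at the origin. Integration with $d\sigma$ yields Eq.~(\ref{I}).

\paragraph{5. Proof of Eq.~(\ref{mass}).}
By (B) and Eq.~(\ref{X}), $X$ is first concave and then convex. It decreases on the convex part, because $\partial_pX\to0$ as $p\to1$. Since $X(0)=0$, the ratio $X/p$ is nonincreasing.

For $\beta>1$, the function $u_1(r)=u(\beta r)/\beta$ is the ground state of $\beta^2U(\beta r)$. It satisfies
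\[
u_1'(0)=c\,,\qquad\ell_1=\beta^{-3}\,,\qquad X_1(p)=\beta^{-3}X(\beta^3p)\le X(p)\,.
\]
The lemma gives $\beta^3e^{-\beta^2\gamma^2t}G(\beta^2t)\ge e^{-\gamma^2t}G(t)$. Thus $e^{-\gamma^2t}R(t)$ is nondecreasing, and it tends to one as $t\to0$. Hence $R\ge e^{\gamma^2t}$, a bound that can also be obtained from Anderson's inequality for Gaussian measures \cite{Anderson}.

Jensen's inequality in Eq.~(\ref{avg}) gives Eq.~(\ref{mass}). Very wide square wells approach equality as $\delta\to0$.

\paragraph{6. Proof of Eq.~(\ref{res}).}
We show that $R(t)\ge1+y$, where $y=\kappa^2t$.

The function $\zeta F(\zeta)$ is increasing, so $F(\zeta)\ge1/(2\sqrt\pi\zeta)$. Equation~(\ref{zr}) then gives $R\ge2y$, which settles the case $y\ge1$.

For $y<1$ we use $R\ge R_\Box$. The Brownian bridge from the origin to itself has the occupation density
\[
(4\pi t)^{3/2}\int_0^tdt'\,\frac{e^{-r^2/4t'}\,e^{-r^2/4(t-t')}}{(4\pi t')^{3/2}\,[4\pi(t-t')]^{3/2}}=\frac{e^{-r^2/t}}{2\pi r}\,.
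\]
The Feynman--Kac formula and Jensen's inequality give $\ln R_\Box\ge U_0t\,(1-e^{-a^2/t})$.

By Eq.~(\ref{well}), $U_0\ge K^2\ge\kappa^2$ and $Ka\ge\pi/2$. The function $x(1-e^{-\pi^2/4x})$ is increasing, and $e^{-\pi^2/4y}\le4y/(e\pi^2)<y/6$. Therefore, for $y<1$,
\[
\ln R\ \ge\ y\big(1-e^{-\pi^2/4y}\big)\ \ge\ y-\frac{y^2}6\ \ge\ \ln(1+y)\,.
\]
Averaging with $d\nu$ gives
\begin{equation}
\kappa^2\le\delta/\bar t\,,\label{kappa}
\end{equation}
which is Eq.~(\ref{res}). Square wells with $\gamma\ll K$ and $K\to0$ approach equality.

\paragraph{7. Proof of Eq.~(\ref{spin}).}
By (B), $u$ rises to a single maximum $u_m$ and then falls. Equation~(\ref{tail}) gives $u_m^2\le2\gamma$.

On the rising part, $d(u'^2)/d(u^2)=U+\gamma^2$ is nondecreasing. Thus $u'^2$ is a convex function of $u^2$, and $u'^2\le c^2(1-u^2/u_m^2)$. This part contributes at most $\pi cu_m/4\le\pi\kappa\gamma/2$ to $\int u'^2dr$.

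On the falling part $|u'|\le\gamma u$, so the contribution is at most $\gamma u_m^2/2\le\gamma^2$. Hence
\begin{equation}
\int|U|\,u^2dr=\gamma^2+\int u'^2dr\le2\gamma\left(\gamma+\frac\pi4\kappa\right).\label{pot}
\end{equation}

For $0\le\theta\le1$, define $U_\theta=-|U_\psi|^{1-\theta}|U_\eta|^\theta$. It satisfies (A), (B) and $|\partial_\theta U_\theta|\le\xi|U_\theta|$. Since $|U_\theta|\le(1-\theta)|U_\psi|+\theta|U_\eta|$, the Feynman--Kac formula and the convexity of the exponential give $R_\theta\le(1-\theta)R_\psi+\theta R_\eta$. The correction for $U_\theta$ is therefore at most $\delta$.

As long as $U_\theta$ binds, the Feynman--Hellmann theorem and Eqs.~(\ref{kappa}) and (\ref{pot}) give
\[
\left|\frac{d\gamma}{d\theta}\right|\le\xi\,(\gamma+\Lambda)\,.
\]
The bottom of the spectrum is continuous in $\theta$. If $\xi<\ln(1+\gamma_\psi/\Lambda)$, this inequality prevents $\gamma$ from reaching zero on $[0,1]$. Integrating it proves Eq.~(\ref{spin}).

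\begin{thebibliography}{99}
\bibitem{Belle} X. L. Wang et al, Phys. Rev. Lett. {\bf 99} (2007) 142002.
\bibitem{charmonium} G. J. Ding, J. J. Zhu and M. L. Yan, Phys. Rev. {\bf D77} (2008) 014033; B. Q. Li and K. T. Chao, Phys. Rev. {\bf D79} (2009) 094004.
\bibitem{tetra} R. M. Albuquerque and M. Nielsen, Nucl. Phys. {\bf A815} (2009) 53.
\bibitem{exist} X. C. Wang, Q. Ye and Q. Wang, arXiv:2605.03320.
\bibitem{DV} S. Dubynskiy and M. B. Voloshin, Phys. Lett. {\bf B666} (2008) 344.
\bibitem{Guo1} F. K. Guo, C. Hanhart and U. G. Meissner, Phys. Lett. {\bf B665} (2008) 26.
\bibitem{Guo2} F. K. Guo, C. Hanhart and U. G. Meissner, Phys. Rev. Lett. {\bf 102} (2009) 242004.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147} (1979) 385, 448.
\bibitem{WZ} Z. G. Wang and X. H. Zhang, arXiv:0908.2003.
\bibitem{KMN} Y. Kondo, O. Morimatsu and T. Nishikawa, Phys. Lett. {\bf B611} (2005) 93.
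\bibitem{LMS} W. Lucha, D. Melikhov and H. Sazdjian, arXiv:1901.03881.
\bibitem{Landau} Z. G. Wang, arXiv:2001.04095.
\bibitem{recent} S. Damen, J. Y. S\"ung\"u and E. Veli Veliev, arXiv:2603.14928; Y. Q. Mu et al, arXiv:2604.20439.
\bibitem{QM} J. S. Bell and R. A. Bertlmann, Nucl. Phys. {\bf B177} (1981) 218; W. Lucha, D. Melikhov and S. Simula, arXiv:0912.5017.
\bibitem{FK} J. A. Fill and J. Kahn, Ann. Appl. Probab. {\bf 23} (2013) 1778.
\bibitem{CPS} F. Coester, S. C. Pieper and F. J. D. Serduke, Phys. Rev. {\bf C11} (1975) 1.
\bibitem{QR} C. Quigg and J. L. Rosner, Phys. Rept. {\bf 56} (1979) 167.
\bibitem{PDG} S. Navas et al, Phys. Rev. {\bf D110} (2024) 030001.
\bibitem{Cleven} M. Cleven, F. K. Guo, C. Hanhart, Q. Wang and Q. Zhao, arXiv:1505.01771.
\bibitem{Anderson} T. W. Anderson, Proc. Amer. Math. Soc. {\bf 6} (1955) 170.
\end{thebibliography}

\end{document}
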